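# The field size of maximally recoverable grid codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider maximally recoverable codes on an $m\times n$ grid with one parity check per row, one per column, and $h$ global checks. Brakensiek, Dhar and Gopi constructed such codes over fields of size $O_{m,h}(n^{m+h-2})$ and asked for the true exponent of $n$. We show that it does not grow with $m$: fields of size $n^{6h-5+o(1)}$ suffice for every fixed $m$, while $\Omega_h(n^h)$ is necessary once $m\ge 2h^2$. The saving requires large characteristic. In every fixed characteristic we prove a lower bound of $n^{\Omega(m/\log m)}$, even for $h=1$. We also answer their question about square grids, where the optimal field size is $2^{\Theta(n)}$ for every fixed $h$. Finally, with two checks per row, the exponent is linear in $m$ over every field.

## 1. Introduction

Call an array $\varphi\in\mathbb F_q^{m\times n}$ a *flow* if all its row sums and column sums vanish. A labelling $\gamma:[m]\times[n]\to\mathbb F_q^h$ defines the *grid code* consisting of the flows with
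$$\gamma(\varphi):=\sum_{i,j}\varphi_{ij}\,\gamma(i,j)=0 .$$
The code is *maximally recoverable* (MR) if it corrects every erasure pattern that some code of this shape corrects. These are the MR $(m,n,1,1,h)$ grid codes of Gopalan et al. [GHK+17]. We call them MR $(m,n,h)$ codes and write $q(m,n,h)$ for the least field size over which one exists. Throughout, $1\le h\le(m-1)(n-1)$.

### Previous results

For fixed $m,h$ and growing $n$, the best bounds are due to Brakensiek, Dhar and Gopi [BDG25]. They prove:

- $q(m,n,h)=O(n^{m+h-2})$, by a construction in characteristic 2;
- $q(3,n,1)=n^{1+o(1)}$;
- $q(m,n,h)=\Omega(n^{h-1})$ for $h\ge3$ and $m\ge(h-1)^2$, with linear lower bounds for $h=1,2$.

Their main open question is the correct exponent. In particular, for $h=1$ they ask whether $n$ or $n^{m-1}$ is closer to the truth.

For square grids, Kane, Lovett and Rao [KLR19] proved $q(n,n,1)=2^{\Theta(n)}$. For fixed $h\ge2$ the known bounds were $2^{\Omega(n)}$ [KLR19, BDG25] and $n^{O(n)}$ [GHJY14, GHK+17]. Improving the latter is the second open question of [BDG25].

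### New results

**Theorem 1.** For all fixed $m,h$,
$$q(m,n,h)\le n^{6h-5}\exp\big(O_{m,h}((\log n)^{2/3})\big).$$
The codes can be constructed deterministically in time polynomial in $n$.

**Theorem 2.** If $m\ge 2h^2$, then $q(m,n,h)\ge \frac1{8h}\lfloor n/(2h^2)\rfloor^h$.

Thus $q(m,n,h)=n^{\Theta(h)}$ for every fixed $m\ge2h^2$, with absolute constants in the exponent. In that range, fields of size $n^{1+o(1)}$ suffice exactly when $h=1$.

The bound $q(m,n,1)\le n^{1+o(1)}$ can also be deduced from the solution-free sets that Wei, Zhang and Ge [WZG23] built for perfect hashing, although this connection seems to have gone unnoticed. For $h\ge2$ one must exclude linear combinations of overlapping cycles with arbitrary field coefficients, and we use a different construction.

The fields in Theorem 1 have large characteristic. This cannot be avoided. For a prime $p$ and an integer $k\ge1$, put
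$$\theta_p(k)=\log_p\Big(k^{(p-1)/(k+1)}\sum_{i=0}^{p-1}k^{-i}\Big).$$
For example, $\theta_2(k)$ is the binary entropy of $1/(k+1)$.

**Theorem 3.** Suppose $m\ge2k+1$ if $h=1$, and $m\ge2k+3$ if $h\ge2$. If an MR $(m,n,h)$ code exists over a field of size $q$ and characteristic $p$, then
$$n-h\le m^4q^{\theta_p(k)} .$$
Consequently, in fixed characteristic $p$, the exponent of $n$ is at least $(1-o(1))\dfrac{m}{2(p-1)\log_p m}$ as $m\to\infty$.

So for fixed $h$ and large $m$, the exponent in [BDG25] is optimal in characteristic 2 up to a factor $O(\log m)$. The characteristic already matters for $m=5$ and $h=1$. There characteristic 2 requires $q=\Omega(n^{1.08})$, whereas $q(5,n,1)=n^{1+o(1)}$.

**Theorem 4.** If $n$ is a power of 2, then $\log_2 q(n,n,h)\le 8\sqrt h\,n+h\log_2^2n$, by an explicit construction. Hence $q(n,n,h)=2^{\Theta(n)}$ for every fixed $h$.

Our last result shows that Theorem 1 is special to a single check per row. It concerns MR *tensor codes* with one check per column, $b$ checks per row and no global checks.

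**Theorem 5.** For fixed $m\ge3$ and $b\ge2$, such an MR tensor code requires $q=\Omega(n^{m-2})$.

The previous lower bounds had exponent at most $\max(2,b-1)$ [KMG21, BGM22, BDG24]. Fields of size $n^{O(bm)}$ suffice [KMG21, BGM22], so the exponent is $\Theta(m)$ for every fixed $b\ge2$.

## 2. Preliminaries

View a pattern $E\subseteq[m]\times[n]$ as a bipartite graph on the rows and columns that it meets. Let $\beta(E)$ be its cycle rank: the number of edges, minus the number of vertices, plus the number of components. Over any field, the flows supported in $E$ form a space of dimension $\beta(E)$. The fundamental cycles of a spanning forest, with alternating signs $\pm1$, are a basis.

The patterns correctable by some grid code are exactly those with $\beta(E)\le h$ ([HPYW21]; see also [BDG25, Section II]). Call a flow *light* if it is nonzero and its support has cycle rank at most $h$. Then

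> the code is MR if and only if $\gamma(\varphi)\ne0$ for every light flow $\varphi$.

In particular, the MR property passes to subgrids. Counting dimensions also gives:

$(*)$ If the code is MR and $\beta(E)=h$, then $\gamma$ maps the flows supported in $E$ onto $\mathbb F_q^h$.

Our constructions use the standard Gabidulin step [GHJY14, HPYW21, BDG25].

**Lemma 6.** If an $\mathbb F_p$-linear map $\Lambda:\mathbb F_p^{m\times n}\to\mathbb F_p^{r}$ is nonzero on every light flow over $\mathbb F_p$, then there is an MR $(m,n,h)$ code over $\mathbb F_{p^r}$.

*Proof.* Identify $\mathbb F_p^r$ with $\mathbb F_{p^r}$ and write $\Lambda(\varphi)=\sum\varphi_{ij}\lambda_{ij}$. Put $\gamma(i,j)=(\lambda_{ij},\lambda_{ij}^p,\dots,\lambda_{ij}^{p^{h-1}})$.

Let $\beta(E)=g\le h$, and let $\varphi_1,\dots,\varphi_g$ be a signed cycle basis of $E$. By hypothesis, $\Lambda(\varphi_1),\dots,\Lambda(\varphi_g)$ are independent over $\mathbb F_p$. The vectors $\gamma(\varphi_1),\dots,\gamma(\varphi_g)$ are the columns of their Moore matrix, so they are independent over $\mathbb F_{p^r}$. ∎

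## 3. Proof of Theorem 1

In this section $p$ is a prime that is large in terms of $m,h$, and implied constants depend only on $m,h$. Flows are over $\mathbb F_p$ and are treated as $m\times n$ matrices. Put $s=5h-4$.

We first show that each light flow has its own test, consisting of $s$ linear forms, which works on vectors with entries in a Behrend set. The number of different tests is a huge constant, and concatenating them would multiply the exponent by that constant. Instead we place the tests at different points of the affine line, where they all run at once at a cost of $n^{o(1)}$. Few flows survive these tests, and a greedy choice removes those that do.

### 3.1 A test for one flow

**Lemma 7** (Behrend [Beh46]). There is a set $B\subseteq\mathbb F_p$ of density $\delta=|B|/p\ge e^{-O(\sqrt{\log p})}$ with the following property. If $1\le k\le m$ and $b_0,\dots,b_k\in B$ satisfy $b_0+\dots+b_{k-1}=kb_k$, then $b_0=\dots=b_k$.

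*Proof.* Let $r=\lceil\sqrt{\log p}\rceil$ and $L=\lfloor p^{1/r}/m\rfloor$. Some sphere centred at the origin contains at least $L^r/(rL^2)=pe^{-O(\sqrt{\log p})}$ points of $\{0,\dots,L-1\}^r$. Read these points as integers in base $mL$. A sum of at most $m$ of them has no carries and is less than $p$. The equation therefore holds for the digit vectors, and strict convexity of the ball forces them to be equal. ∎

Let $\mathcal A$ be the set of all $s\times m$ matrices with entries in $\{0,\dots,m\}$, and let $D=|\mathcal A|$. Note that $D$ depends only on $m,h$.

**Lemma 8.** For every light flow $\varphi$ there is $A\in\mathcal A$ such that, for all $b\in B^n$,
$$A\varphi b=0\quad\Longrightarrow\quad\varphi b=0 .$$

*Proof.* The support graph of $\varphi$ has minimum degree at least 2. Call a row *thin* if it has degree 2 and *thick* if it has degree at least 3. A *chain* is a path or cycle
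$$j_0,\ i_1,\ j_1,\ \dots,\ i_k,\ j_k\qquad(1\le k\le m)$$
in which the rows $i_1,\dots,i_k$ and the columns $j_1,\dots,j_{k-1}$ all have degree 2. In the case of a cycle, $j_k=j_0$.

We claim that the thin rows can be partitioned among chains so that
$$\#\{\text{chains}\}+\#\{\text{thick rows}\}\le s. \tag{1}$$
Consider a component of cycle rank $g$. If $g=1$, it is a single chain.

If $g\ge2$, then $\sum_v(\deg v-2)=2g-2$, so the component has $c\le2g-2$ vertices of degree at least 3. Suppressing the vertices of degree 2 leaves a multigraph with $c+g-1\le3g-3$ edges. Each of these edges corresponds to a path or cycle whose internal vertices have degree 2. If it contains a thin row, deleting those ends that are rows turns it into a chain.

In both cases the component contributes at most $5g-4$ to (1). The cycle ranks of the components sum to at most $h$, which proves the claim.

Now let $A$ consist of the following linear forms in $y\in\mathbb F_p^m$, padded with zero forms:

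- $y_i$, for each thick row $i$;
- $\sum_{\ell=1}^k\ell\,y_{i_\ell}$, for each chain.

Suppose $y=\varphi b$ and $Ay=0$. Then $y_i=0$ on the thick rows, and trivially on the rows outside the support. Along a chain the values of $\varphi$ alternate in sign, so there is $\lambda\ne0$ with
$$y_{i_\ell}=\lambda\,(b_{j_\ell}-b_{j_{\ell-1}})\qquad(1\le \ell\le k).$$
Hence
$$0=\sum_{\ell=1}^k\ell\,y_{i_\ell}=\lambda\,(kb_{j_k}-b_{j_0}-\dots-b_{j_{k-1}}).$$
By Lemma 7, $b$ is constant on the columns of the chain. So $y$ vanishes on the thin rows as well. ∎

### 3.2 All tests at once

Choose distinct points $\alpha_A\in\mathbb F_p$, one for each $A\in\mathcal A$. By interpolation, there is an $s\times m$ matrix $C(T)$ of polynomials of degree less than $D$ with
$$C(\alpha_A)=A\qquad\text{for all }A\in\mathcal A .$$
Let $P_d$ denote the space of polynomials in $\mathbb F_p[T]$ of degree less than $d$, and take
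$$d=\Big\lceil \frac{\log n}{\log(p\delta^D)}\Big\rceil .$$
Here $\log(p\delta^D)=\log p-O(\sqrt{\log p})>0$. For $A\in\mathcal A$, put
$$X_A=\Big\{\sum_{\ell=0}^{d-1}b_\ell\,(T-\alpha_A)^\ell:\ b_\ell\in B\Big\}.$$

This set has density $\delta^d$ in $P_d$. By averaging, every $X\subseteq P_d$ meets some translate of $X_A$ in at least $\delta^d|X|$ points. Choosing translates one at a time, we obtain $u_A\in P_d$ such that
$$\Big|\bigcap_{A\in\mathcal A}(u_A+X_A)\Big|\ge(p\delta^D)^d\ge n .$$
Let $t=(t_1,\dots,t_n)^{\mathsf T}$ consist of $n$ distinct polynomials from this intersection. Define
$$\Lambda_1(\varphi)=C(T)\,\varphi\,t\ \in\ (P_{d+D})^s .$$

**Lemma 9.** If $\varphi$ is light and $\Lambda_1(\varphi)=0$, then $\varphi t=0$.

*Proof.* Take $A$ from Lemma 8. The row sums of $\varphi$ vanish, so subtracting $u_A$ from every entry of $t$ does not change $\varphi t$. Therefore
$$\varphi t=\sum_{\ell=0}^{d-1}(T-\alpha_A)^\ell\,\varphi b^{(\ell)}\qquad\text{with } b^{(\ell)}\in B^n .$$
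If $\varphi t\ne0$, let $\ell$ be least with $\varphi b^{(\ell)}\ne0$. Since $C(\alpha_A)=A$, the coefficient of $(T-\alpha_A)^\ell$ in $\Lambda_1(\varphi)$ is $A\varphi b^{(\ell)}$. This is nonzero by Lemma 8. ∎

### 3.3 The surviving flows

Call a light flow *residual* if $\varphi t=0$.

**Lemma 10.** For each column $j$, at most $2^{m(m+h)}p^{\,h+d(h-1)}$ residual flows are nonzero in column $j$.

*Proof.* Let $\varphi$ be such a flow, with support $E$ and nonzero columns $j_1=j,j_2,\dots,j_r$. Since $2r\le|E|\le m+r-1+h$, we have $r<m+h$.

Let $\psi$ be the $m\times r$ matrix formed by these columns. There are at most $2^{m(m+h)}$ possibilities for the support of $\psi$, and each carries at most $p^h$ flows. So there are at most $2^{m(m+h)}p^h$ possibilities for $\psi$.

Fix $\psi$ and let $Z=\{z\in\mathbb F_p^r:\psi z=0\}$. For $z\in Z$, the array $(\psi_{i\ell}z_\ell)_{i,\ell}$ is a flow supported in the support of $\psi$. This array determines $z$, because $\psi$ has no zero column. Hence $\dim Z\le h$. Also $Z$ contains the all-ones vector, so at most $p^{h-1}$ vectors of $Z$ have any given first coordinate.

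Each of the $d$ coefficient vectors of $(t_{j_1},\dots,t_{j_r})$ lies in $Z$, and its first coordinate is prescribed by $t_j$. So there are at most $p^{d(h-1)}$ possibilities for this tuple. As $t_1,\dots,t_n$ are distinct, the tuple determines $j_1,\dots,j_r$, and hence $\varphi$. ∎

Take $p>2^{m(m+h)}$ and $e=d(h-1)+h+1$. Choose vectors $w_{ij}\in\mathbb F_p^e$ one cell at a time. When we reach $(i,j)$, consider the residual flows whose last nonzero cell is $(i,j)$. For each of them, exactly one value of $w_{ij}$ would make
$$\Lambda_2(\varphi):=\sum_{i',j'}\varphi_{i'j'}w_{i'j'}$$
vanish. By Lemma 10 fewer than $p^e$ values are excluded, so we can avoid them all.

By Lemma 9, the map $(\Lambda_1,\Lambda_2)$ is now nonzero on every light flow. Its target has dimension
$$s(d+D)+e=(6h-5)d+O(1).$$
Lemma 6 gives an MR code over a field of characteristic $p$ and size $q$, where
$$\log q\le(6h-5)\log n+O\Big(\frac{\log n}{\sqrt{\log p}}+\log p\Big). \tag{2}$$
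Choosing $\log p=\Theta((\log n)^{2/3})$ gives the stated bound. Every choice above can be made by exhaustive search in time $n^{O(1)}$, since $p^d=n^{1+o(1)}$ and there are $n^{O(1)}$ light flows. This proves Theorem 1. ∎

By (2), exponent $6h-5+\varepsilon$ is also attained in every fixed characteristic $p\ge p_0(m,h,\varepsilon)$.

## 4. Proof of Theorem 2

Let $N=\lfloor n/(2h^2)\rfloor$ and $M=N^h$. Suppose that $\gamma$ is MR and $M>8hq$. Let $f$ be a uniformly random linear functional on $\mathbb F_q^h$.

For any $U\subseteq\mathbb F_q^h$ of size $M$, counting pairs gives
$$\mathbb E\sum_{x\in\mathbb F_q}\Big(|U\cap f^{-1}(x)|-\frac Mq\Big)^2=M+\frac{M(M-1)}q-\frac{M^2}q\le M .$$
If $|f(U)|\le q/2$, the sum is at least $M^2/(2q)$. By Markov's inequality,
$$\Pr\big[\,|f(U)|\le q/2\,\big]\le 2q/M. \tag{3}$$

Choose $h$ subgrids with pairwise disjoint rows and pairwise disjoint columns. Each has $2h$ rows and $2h$ disjoint groups $J_1,\dots,J_{2h}$ of $N$ columns. In one such subgrid, number the rows modulo $2h$, and put $a_\ell(j)=\gamma(\ell,j)-\gamma(\ell+1,j)$ for $j\in J_\ell$. Define
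$$U=\Big\{\sum_{\ell=1}^{h}a_\ell(j_\ell): j_\ell\in J_\ell\Big\},\qquad V=\Big\{-\sum_{\ell=h+1}^{2h}a_\ell(j_\ell): j_\ell\in J_\ell\Big\}.$$

We have $|U|=M$. Indeed, two different tuples with the same sum would give a nonzero codeword supported on at most $h$ four-cycles $\{\ell,\ell+1\}\times\{j_\ell,j'_\ell\}$. Deleting one edge from each four-cycle leaves a forest, so this codeword would be light. Likewise $|V|=M$.

By (3), $f(U)$ meets $f(V)$ with probability at least $1-4q/M$. When it does, the subgrid contains a signed cycle $\varphi$ with $f(\gamma(\varphi))=0$. Since $4hq/M<1/2$ and $\Pr[f=0]\le1/2$, some nonzero $f$ has such a cycle in every one of the $h$ subgrids. The union of these cycles has cycle rank $h$, contradicting $(*)$. ∎

## 5. Proof of Theorem 3

We use the polynomial method of Croot–Lev–Pach and Ellenberg–Gijswijt [CLP17, EG17], in a form close to Petrov's group-ring version [Pet16]. A direct application finds a zero-sum closed walk that may repeat columns, and an MR code may contain such walks. To obtain a simple cycle, we take a weighted sum over all cyclic orders of rows. The resulting identity can vanish modulo $p$, so we work in characteristic zero and keep track of divisibility.

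### 5.1 An identity for directed cycles

Let $k\ge1$ and $m=2k+1$. Attach a variable $x_e$ to each arc $e$ of the complete directed graph on $[m]$. Define the integer polynomial
$$P(x)=\sum_{\ell=k+1}^{m}(-1)^\ell\frac{k!}{(\ell-k-1)!}\sum_{|C|=\ell}\ \prod_{e\in C}x_e ,$$
where $C$ ranges over the simple directed cycles of length $\ell$.

**Lemma 11.** After substituting $x_e=1+y_e$,
$$P=(-1)^{k+1}(k!)^2+(\text{terms of degree at least }k+1\text{ in }y).$$

*Proof.* Let $F$ be a set of $s\le k$ arcs, and consider the coefficient of $\prod_{e\in F}y_e$. It is zero unless $F$ is a union of vertex-disjoint directed paths.

Suppose that it is such a union, covering $v$ vertices. Contracting the paths shows that, for $\ell>k$, exactly $\binom{m-v}{\ell-v}(\ell-s-1)!$ directed $\ell$-cycles contain $F$. So the coefficient is
$$k!\sum_{\ell=\max(v,k+1)}^m(-1)^\ell\binom{m-v}{\ell-v}Q_s(\ell),\qquad\text{where } Q_s(\ell)=\prod_{r=s+1}^k(\ell-r). \tag{4}$$

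The same sum taken over all $v\le\ell\le m$ is, up to sign, an $(m-v)$-th finite difference of $Q_s$. It vanishes because
$$m-v\ge2k+1-2s>k-s=\deg Q_s .$$
If $s\ge1$, then $v\ge s+1$. The added terms then have $s+1\le \ell\le k$, where $Q_s(\ell)=0$, so (4) is zero. If $s=0$, the only nonzero added term is $Q_0(0)=(-1)^kk!$, so (4) equals $(-1)^{k+1}(k!)^2$. ∎

### 5.2 Labellings with no zero-sum cycle

**Proposition 12.** Let $m=2k+1$ and $q=p^d$. If $\gamma:[m]\times[n]\to\mathbb F_p^d$ has nonzero alternating sum on every simple cycle, then $n\le m^4q^{\theta_p(k)}$.

*Proof.* For an arc $(i,i')$ and a column $j$, put $a_{ii'}(j)=\gamma(i,j)-\gamma(i',j)$. The hypothesis says that
$$\sum_{e\in C}a_e(j_e)\ne0\quad\text{for every directed cycle $C$ and distinct columns }(j_e)_{e\in C}. \tag{5}$$
If instead all the $j_e$ are equal, the sum telescopes to zero.

Identify $\mathbb F_p^d$ with $\{0,\dots,p-1\}^d$ as a set. Write $|\alpha|=\sum_r\alpha_r$ and $\binom a\alpha=\prod_r\binom{a_r}{\alpha_r}\in\mathbb Z$. Put
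$$\tau=\Big\lfloor\frac{(p-1)d}{k+1}\Big\rfloor+3,\qquad \mathcal M=\{\alpha\in\{0,\dots,p-1\}^d:|\alpha|<\tau\}.$$
Summing over all $\alpha\in\{0,\dots,p-1\}^d$, we get
$$|\mathcal M|\le\sum_\alpha k^{\tau-1-|\alpha|}\le k^2q^{\theta_p(k)} .$$
It therefore suffices to derive a contradiction from $n>m(m-1)|\mathcal M|$.

*Step 1: express one column through disjoint sets of other columns.* Let $R=\mathbb Z_{(p)}$ be the ring of rationals with denominator prime to $p$. Any finite family in $R^r$ has a subfamily of at most $r$ vectors generating the same $R$-module. Indeed, that module $W$ is free of rank at most $r$, and by Nakayama's lemma any subfamily giving a basis of $W/pW$ generates it.

For each row $i$ and column $j$, define
$$v_i(j)=\left(\binom{a_{ii'}(j)}{\alpha}\right)_{i'\ne i,\ \alpha\in\mathcal M}\in R^{(m-1)|\mathcal M|}.$$
For $i=1,\dots,m$ in turn, choose a set $J_i$ of at most $(m-1)|\mathcal M|$ unused columns whose vectors $v_i(j)$ generate the vectors $v_i(j)$ of all unused columns. The sets $J_i$ are disjoint, and some column $j_0$ is never used. Thus there are $w_i(j)\in R$ with
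$$v_i(j_0)=\sum_{j\in J_i}w_i(j)\,v_i(j)\qquad(i\in[m]). \tag{6}$$

*Step 2: pass to characters.* Let $\zeta$ be a primitive $p$-th root of unity. The ring $R[\zeta]$ is a discrete valuation ring with uniformizer $\pi=1-\zeta$, and $p$ has valuation $p-1$. Every character $\chi$ of $\mathbb F_p^d$ has the form
$$\chi(a)=\prod_{r=1}^d(1+\eta_r)^{a_r}=\sum_\alpha\binom a\alpha\eta^\alpha,$$
where each $1+\eta_r$ is a power of $\zeta$, so that $\pi\mid\eta_r$. Modulo $\pi^\tau$, only the terms with $\alpha\in\mathcal M$ remain. Hence, by (6), for each arc $e=(i,i')$,
$$X_e(\chi):=\sum_{j\in J_i}w_i(j)\,\chi\big(a_e(j)-a_e(j_0)\big)\equiv1\pmod{\pi^\tau}. \tag{7}$$

*Step 3: evaluate $\sum_\chi P(X(\chi))$ in two ways.* Let $C$ be a directed cycle and expand $\prod_{e\in C}X_e(\chi)$. The terms $a_e(j_0)$ cancel. The arcs of $C$ have distinct tails, so every term of the expansion uses distinct columns. By (5) and orthogonality of characters,
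$$\sum_\chi\prod_{e\in C}X_e(\chi)=0 .$$
Therefore $\sum_\chi P(X(\chi))=0$.

On the other hand, Lemma 11 and (7) give $P(X(\chi))\equiv(-1)^{k+1}(k!)^2\pmod{\pi^{\tau(k+1)}}$ for each of the $q$ characters. So $\pi^{\tau(k+1)}$ divides $q\,(k!)^2$. But the exponent of $p$ in $k!$ is at most $k/(p-1)$, so the valuation of $q\,(k!)^2$ is at most
$$(p-1)d+2k<\tau(k+1).$$
This is a contradiction. ∎

*Proof of Theorem 3.* For $h=1$, apply Proposition 12 to any $2k+1$ rows.

For $h\ge2$, fix a $2\times h$ subgrid. It has cycle rank $h-1$, so some nonzero linear functional $f$ on $\mathbb F_q^h$ kills $\gamma(\varphi)$ for all flows $\varphi$ on it. By $(*)$, the labelling $f\circ\gamma$ has no zero-sum cycle on the remaining $m-2$ rows and $n-h$ columns. Apply Proposition 12 to $2k+1$ of those rows. ∎

## 6. Proof of Theorem 4

We combine the recursive halving of [KLR19] with a Reed–Solomon check at each scale. Let $n=2^k$ and work over $\mathbb F_2$. At level $\ell\in\{0,\dots,k\}$, divide the grid into $4^\ell$ dyadic blocks of side $n_\ell=n/2^\ell$.

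Fix $\ell<k$. For a level-$\ell$ block $Q$, let $\sigma_Q(\varphi)\in\mathbb F_2^{2n_\ell}$ list the row sums of $\varphi$ over the left half of $Q$ and its column sums over the top half of $Q$. Embed $\mathbb F_2^{2n_\ell}$ linearly in the field of size $2^{2n_\ell+2\ell}$, and assign distinct elements $\alpha_Q$ of this field to the level-$\ell$ blocks. Let $\Lambda(\varphi)$ consist of the values
$$\sum_{Q\text{ of level }\ell}\alpha_Q^{\,r}\,\sigma_Q(\varphi)\qquad\big(0\le\ell<k,\ \ 0\le r<\min(h,4^\ell)\big).$$

Suppose that $\varphi$ is light and $\Lambda(\varphi)=0$. We show by induction on $\ell$ that the restriction of $\varphi$ to every level-$\ell$ block is a flow. This holds for $\ell=0$.

Assume it holds at level $\ell<k$. The nonzero restrictions are linearly independent flows supported in the support of $\varphi$, so there are at most $\min(h,4^\ell)$ of them. Hence at most that many $\sigma_Q(\varphi)$ are nonzero, and the Vandermonde equations force them all to vanish. Each row of $Q$ then sums to zero on both halves of $Q$, and so does each column. So the restrictions to the four quadrants of $Q$ are flows.

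A flow on a single cell is zero, so level $k$ gives $\varphi=0$, a contradiction. The number of bits in $\Lambda$ is
$$\sum_{\ell<k}\min(h,4^\ell)(2n_\ell+2\ell)\le2n\sum_{\ell\ge0}\min(2^\ell,h2^{-\ell})+hk^2\le8\sqrt h\,n+hk^2 .$$
Lemma 6 gives the stated bound. For general $n$, round up to a power of 2 and restrict to a subgrid. The matching lower bound $2^{\Omega(n)}$ for fixed $h$ is from [KLR19, BDG25]. ∎

## 7. Proof of Theorem 5

After scaling rows, an MR tensor code of this shape is given by vectors $t_1,\dots,t_n\in\mathbb F_q^b$. It consists of the arrays with zero column sums and $\sum_j\varphi_{ij}t_j=0$ for every row $i$. Being MR, it corrects every pattern that is corrected when the $t_j$ are generic. Applied to $2\times b$ subgrids, this shows that any $b$ of the $t_j$ are independent.

We may assume $b=2$. To see this, delete the last $b-2$ columns and reduce the other $t_j$ modulo the span of the deleted vectors. Codewords of the new code extend uniquely to codewords of the old one. So the new code corrects a pattern $E$ exactly when the old code corrects $E$ together with all the deleted columns. Hence the new code is MR.

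Let $k=m-1$ and write $[u,v]=\det(t_u,t_v)$, which is nonzero for $u\ne v$. Given distinct columns $u_1,\dots,u_k,v_1,\dots,v_k$, consider the pattern
$$\{(\ell,u_\ell),\ (m,u_\ell),\ (\ell,v_\ell),\ (\ell+1,v_\ell):\ell\in[k]\},$$
where $\ell\pm1$ is read cyclically in $[k]$. An array on this pattern with zero column sums is determined by $x_\ell=\varphi_{\ell,u_\ell}$ and $y_\ell=\varphi_{\ell,v_\ell}$. It is a codeword exactly when
$$x_\ell t_{u_\ell}+y_\ell t_{v_\ell}-y_{\ell-1}t_{v_{\ell-1}}=0\qquad(\ell\in[k]),$$
since the equation of row $m$ follows from these. Eliminating $x_\ell$ gives $y_\ell[u_\ell,v_\ell]=y_{\ell-1}[u_\ell,v_{\ell-1}]$. So a nonzero codeword exists exactly when
$$\prod_{\ell=1}^k\frac{[u_\ell,v_\ell]}{[u_\ell,v_{\ell-1}]}=1. \tag{8}$$
For generic $t_j$ the $2k$ determinants are pairwise nonproportional irreducible polynomials, so (8) fails. Hence (8) never holds in an MR code.

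We use the following case of a theorem of Janzer [Jan20, Theorem 3.1].

> For each $k\ge2$ there is $C_k$ with the following property. Let $G$ have $\nu$ vertices and at least $C_k\nu^{1+1/k}$ edges. Let $\sim$ be a symmetric relation on its vertices such that, for all vertices $x,y$, at most one neighbour $z$ of $y$ has $z\sim x$. Then $G$ contains a $2k$-cycle in which no two distinct vertices are related.

Take disjoint sets $U,V$ of $N=\lfloor n/2\rfloor$ columns. Form the graph on $(U\cup V)\times\mathbb F_q^*$ that joins $(u,g)$ to $(v,g[u,v])$ for all $u\in U$ and $v\in V$. Relate two vertices when their first coordinates agree. This relation satisfies Janzer's hypothesis, and a $2k$-cycle with distinct first coordinates would give (8). Therefore
$$N^2(q-1)<C_k\big(2N(q-1)\big)^{1+1/k},$$
and so $q=\Omega(N^{k-1})=\Omega(n^{m-2})$. ∎

## 8. What remains open

For large $m$, we have located the optimal exponent between $h$ and $6h-5$, which determines it exactly only for $h=1$. In characteristic 2, for fixed $h$, a factor of order $\log m$ separates the bounds on the exponent. When $m$ is much smaller than $h^2$, the order of the exponent is still unknown in general.
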